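\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\newcommand{\FK}{{\det}_{\mathcal N(\Gamma)}}

\title{The $L^2$-Alexander invariant by Fox calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dubois and Wegner showed that the $L^2$-Alexander invariant of a knot can be
read off from any deficiency one presentation of its group. We prove this by
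comparing two Fox matrices directly, without $L^2$-torsion and without
asphericity.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Fox~\cite{Fox53}, the Alexander polynomial of a knot can be
computed by differentiating the relators of any presentation of the knot
group. In 2006, Li and Zhang~\cite{LZ06} defined an $L^2$-analogue of this
polynomial, in which the Fuglede--Kadison determinant~\cite{FK52} takes the
place of the ordinary one. Their definition requires a Wirtinger presentation.

Dubois and Wegner~\cite[Theorem 3.5]{DW13} proved that any presentation of
deficiency one may be used instead. Following L\"uck's treatment of the
untwisted case~\cite{Luc94a}, they identify the presentation complex with the
knot exterior up to simple homotopy. This rests on the asphericity of both
spaces and on Waldhausen's computation of the Whitehead group~\cite{Wal78}.
They then apply the sum formula and the simple homotopy invariance of a
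weighted $L^2$-torsion, which they develop for the purpose. A more compact
treatment, still by way of the torsion of the exterior, is due to Dubois,
Friedl and L\"uck~\cite[Section 7]{DFL16}. For the general theory of twisted
$L^2$-torsion, including its positivity and its behaviour under homotopy
equivalences, see Liu~\cite{Liu17} and L\"uck~\cite{Luc18}.

We give a proof of the Dubois--Wegner theorem (Theorem~\ref{mainthm}) in which
no space and no chain complex appears. Once the two presentations are written
on a common set of generators, their Fox matrices differ by an invertible
matrix $U$ over the integral group ring. Differentiating in the parameter $t$
shows that the twisted determinant of $U$ is $c\cdot|t|^p$ with $c>0$ and
$p\in\Z$. This proves the theorem up to the constant $c$, with no input from
$3$-manifold topology.

The equality $c=1$ is a classical fact about untwisted determinants, and we
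include its short proof. It needs one of two standard theorems on knot groups,
and either will do: residual finiteness, or the vanishing of the Whitehead
group. Both are deep, and we do not know how to dispense with both. With the
second choice, our proof uses only a part of the results quoted
in~\cite{DW13}.

Section~\ref{S:background} lists the rules for determinants that we use, and
Section~\ref{S:Alexander} states the theorem. Invertible matrices are treated
in Section~\ref{S:invertible}, and the theorem is proved in
Section~\ref{S:Fox}.

\section{Background on the Fuglede--Kadison determinant}\label{S:background}

Let $\Gamma$ be a countable group. An $n\times n$-matrix $A$ over $\C\Gamma$
defines a bounded operator $r^{(2)}_A\colon v\mapsto vA$ on the space
$l^2(\Gamma)^n$ of row vectors. We write $\tr$ for the von Neumann trace. Thus
$\tr(A):=\tr(r^{(2)}_A)$ is the sum of the coefficients of the unit element
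$e$ in the diagonal entries of $A$.

For a bounded $\Gamma$-equivariant operator $f$ on $l^2(\Gamma)^n$, let
$\mu_f$ be the trace of the spectral measure of $(f^*f)^{1/2}$. The
\emph{Fuglede--Kadison determinant} is
\[
\FK(f):=\exp\int_{(0,\infty)}\ln\lambda\;d\mu_f(\lambda)\in[0,\infty).
\]
For invertible $f$ it equals $\exp(\frac12\tr\ln f^*f)$. We put
\[
D(A):=\begin{cases}\FK(r^{(2)}_A)&\text{if $r^{(2)}_A$ is injective,}\\
0&\text{otherwise,}\end{cases}
\]
with $D=1$ for the empty matrix. The following rules are standard.

\begin{proposition}\label{rules}
Let $A$ and $B$ be square matrices over $\R\Gamma$.
\begin{enumerate}
\item If $A$ and $B$ have the same size, then $D(AB)=D(A)D(B)$. Permuting rows
or columns, or changing their signs, does not change $D$.
\item On a block triangular matrix with diagonal blocks $A$ and $B$, the value
of $D$ is $D(A)D(B)$.
\item If $g\in\Gamma$ has infinite order and $s>0$, then
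$D(sg-1)=\max\{s,1\}$.
\item For a norm-$C^1$ path $f_t$ of invertible equivariant operators on
$l^2(\Gamma)^n$,
\[
\frac{d}{dt}\ln\FK(f_t)
=\operatorname{Re}\tr\Big(f_t^{-1}\circ\frac{df_t}{dt}\Big).
\]
\end{enumerate}
\end{proposition}

For (1)--(3) see \cite[Theorem 3.14 and Example 3.22]{Luc02} or, in this form,
\cite[Proposition 2.4 and Lemma 2.8]{DFL16}. Rule (4) is the analogue of
Jacobi's formula; see \cite[Theorem 1.10(e)]{CFM97}.

\section{The $L^2$-Alexander invariant}\label{S:Alexander}

From now on $\Gamma$ is the group of a knot $K\subset S^3$. Let
\[
P=\langle g_1,\dots,g_k\mid r_1,\dots,r_{k-1}\rangle
\]
be a Wirtinger presentation, and let $F=(\partial r_i/\partial g_a)$ be its Fox
matrix, taken over $\Z\Gamma$. A subscript $a$ on a matrix always means that
its $a$th column is deleted.

Let $\phi\colon\Gamma\to\Z$ be the homomorphism that sends every $g_i$ to $1$.
For $t\in\C^*$, the rule $\psi_t(g)=t^{\phi(g)}g$ defines an automorphism of
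the algebra $\C\Gamma$, which we apply to matrices entry by entry. For a square
matrix $A$ over $\Z\Gamma$ we abbreviate
\[
\delta_t(A):=D(\psi_t(A)).
\]
The inequality $\delta_t(A)>0$ says exactly that $r^{(2)}_{\psi_t(A)}$ is
injective and has positive determinant.

The map $\psi_{t/|t|}$ extends to a unitary operator on $l^2(\Gamma)$. Acting
on each coordinate, it conjugates $r^{(2)}_{\psi_{|t|}(A)}$ into
$r^{(2)}_{\psi_t(A)}$. This conjugation preserves traces, because the unitary
fixes $e$. Hence, as observed in~\cite{DW13},
\begin{equation}\label{modulus}
\delta_t(A)=\delta_{|t|}(A).
\end{equation}

\begin{definition}[$L^2$-Alexander invariant]\label{def-Alex}
Assume that $\delta_t(F_1)>0$ for all $t\in\C^*$. Then $\Delta^{(2)}_K$ is the
class of the function $t\mapsto\delta_t(F_1)$ modulo multiplication by the
functions $|t|^p$, $p\in\Z$.
\end{definition}

\begin{theorem}[Dubois--Wegner]\label{mainthm}
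Let $P'=\langle g'_1,\dots,g'_l\mid r'_1,\dots,r'_{l-1}\rangle$ be any
deficiency one presentation of $\Gamma$, with Fox matrix $F'$. Let $j$ be an
index such that $\delta_t(F'_j)>0$ for all $t\in\C^*$. Then the assumption of
Definition~\ref{def-Alex} holds, and
\begin{equation}\label{formula}
\Delta^{(2)}_K(t)=\FK\big(r^{(2)}_{\psi_{|t|}(F'_j)}\big)\cdot
\max\{|t|,1\}^{1-|\phi(g'_j)|}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{DW13} the exponent is printed as $1-\phi(g'_j)$. This agrees with
\eqref{formula} when $\phi(g'_j)\ge0$, and otherwise the absolute value is
needed. Indeed, present the group of the unknot as $\langle x,y\mid xy\rangle$
with $\phi(x)=1$ and $\phi(y)=-1$, so that $F'=(1,\;x)$. The printed formula
gives $|t|$ for $j=1$ and the inequivalent function $\max\{|t|,1\}^2$ for
$j=2$. Compare the factor $\max\{1,t^{\phi(g_i)}\}$ in
\cite[Section 7.1]{DFL16}.
\end{remark}

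\section{Determinants of invertible matrices}\label{S:invertible}

The first lemma holds for any group and any homomorphism $\phi$ to $\Z$. Its
proof uses Proposition~\ref{rules}(4), which also serves in \cite{DW13} to
compute the invariant of the trefoil.

\begin{lemma}\label{monomial}
For $U\in\GL_n(\Z\Gamma)$ there is $p\in\Z$ such that
$\delta_t(U)=t^p\cdot D(U)$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\dot U$ be obtained from $U$ by replacing each group element $g$ with
$\phi(g)g$, so that $\frac{d}{dt}\psi_t(U)=t^{-1}\psi_t(\dot U)$. The matrix
$\dot UU^{-1}$ has entries in $\Z\Gamma$, so $p:=\tr(\dot UU^{-1})$ is an
integer. Since $\psi_t$ does not change the coefficient of $e$,
Proposition~\ref{rules}(4) gives
\[
\frac{d}{dt}\ln\delta_t(U)=\frac1t\tr\big(\psi_t(\dot UU^{-1})\big)=\frac pt.
\]
Now integrate from $1$ to $t$.
\end{proof}

The second lemma does not involve $t$. It is due to L\"uck~\cite{Luc94b}, and
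we recall his argument (see also \cite{Cla99}).

\begin{lemma}\label{constant}
If $U\in\GL_n(\Z\Gamma)$, then $D(U)=1$.
\end{lemma}

\begin{proof}
Knot groups are residually finite~\cite{Hem87}: there are normal subgroups
$N_1\supset N_2\supset\cdots$ of finite indices $d_1,d_2,\dots$ with trivial
intersection. For an $n\times n$-matrix $A$ over $\C\Gamma$, let $A[i]$ be the
ordinary matrix of right multiplication by $A$ on $\C[\Gamma/N_i]^n$, in the
standard basis. An element $g\notin N_i$ permutes $\Gamma/N_i$ without fixed
points. Hence $\tr(A)=\Tr(A[i])/d_i$ for all large $i$.

Put $B=UU^*$, where $U^*$ is the transpose of $U$ with each $g$ replaced by
$g^{-1}$. Let $C$ be the sum of the absolute values of all coefficients in $B$
and $B^{-1}$. The positive operators $r^{(2)}_B$ and $B[i]$ and their inverses
have norm at most $C$, so their spectra lie in $[1/C,C]$. By the first
paragraph,
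\[
\tr h\big(r^{(2)}_B\big)=\lim_{i\to\infty}\frac1{d_i}\Tr h(B[i])
\]
for every polynomial $h$. All these normalized traces are bounded by
$n\cdot\sup_{[1/C,C]}|h|$, so by uniform approximation the formula also holds
for $h=\ln$. It then reads
\[
2\ln D(U)=\lim_{i\to\infty}\frac2{d_i}\ln|\det U[i]|.
\]
But $U[i]$ and its inverse are integer matrices, so $\det U[i]=\pm1$.
\end{proof}

\begin{remark}\label{Whitehead}
Hempel's theorem relies on Thurston's hyperbolization. This can be avoided by
quoting instead, as \cite{DW13} does, that the Whitehead group of a knot group
is trivial~\cite{Wal78}. That is, for some $m$ the matrix $U\oplus I_m$ is a
product of elementary matrices and of diagonal matrices with entries in
$\pm\Gamma$. Since $\delta_t(\pm g)=t^{\phi(g)}$ for $t>0$, both lemmas then
follow from Proposition~\ref{rules}(1) and~(2).
\end{remark}

\section{Comparison of Fox matrices}\label{S:Fox}

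Let $x_1,\dots,x_n$ generate $\Gamma$. For a word $w$ in these letters, let
$\partial w\in(\Z\Gamma)^n$ be the row of its Fox derivatives. It is determined
by the rule $\partial(uv)=\partial u+u\,\partial v$ and the condition that
$\partial x_1,\dots,\partial x_n$ be the standard basis. The rule gives
\begin{equation}\label{fox}
\partial(ss')=\partial s+\partial s',\qquad
\partial(us^{\pm1}u^{-1})=\pm u\,\partial s,\qquad
\sum_i\frac{\partial s}{\partial x_i}(x_i-1)=0
\end{equation}
for any word $u$ and any words $s,s'$ that are trivial in $\Gamma$. The last
equation is Fox's fundamental formula~\cite{Fox53}.

We need the familiar exchange of the deleted column, as in Wada~\cite{Wad94}
and Li--Zhang~\cite[Lemma 3.1]{LZ06}.

\begin{lemma}\label{columns}
Let $E$ be the Fox matrix of a deficiency one presentation of $\Gamma$ on the
generators $x_1,\dots,x_n$. For $a\ne b$ and $t>0$,
\[
\delta_t(E_a)\,\delta_t(x_b-1)=\delta_t(E_b)\,\delta_t(x_a-1).
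\]
\end{lemma}

\begin{proof}
Take the identity matrix indexed by the $i\neq a$, and replace its column $b$
by $(x_i-1)_{i\ne a}$. The resulting matrix $T$ is triangular once the index
$b$ is put last, so $\delta_t(T)=\delta_t(x_b-1)$. Let $c_1,\dots,c_n$ be the
columns of $E$. The columns of $E_aT$ are the $c_i$ with $i\ne a,b$, together
with $\sum_{i\ne a}c_i(x_i-1)$, which equals $c_a(1-x_a)$ by \eqref{fox}. So up
to the order of the columns,
\[
E_aT=E_b\cdot\diag(1,\dots,1,\,1-x_a,\,1,\dots,1).
\]
Now apply $\delta_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By \eqref{modulus} it suffices to consider $t>0$.

As in the usual proof of Tietze's theorem, we pass to the $k+l$ generators
$g_1,\dots,g_k,g'_1,\dots,g'_l$. Express each $g'_i$ as a word $w_i$ in the
generators of $P$, and each $g_i$ as a word $w'_i$ in the generators of $P'$.
Each of the two lists of $k+l-1$ relators
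\[
r_1,\dots,r_{k-1},\ g'_1w_1^{-1},\dots,g'_lw_l^{-1}
\qquad\text{and}\qquad
g_1{w'_1}^{-1},\dots,g_k{w'_k}^{-1},\ r'_1,\dots,r'_{l-1}
\]
presents $\Gamma$ on these generators. Their Fox matrices are
\[
E=\begin{pmatrix}F&0\\ \ast&I_l\end{pmatrix}
\qquad\text{and}\qquad
E'=\begin{pmatrix}I_k&\ast\\ 0&F'\end{pmatrix}.
\]
Let $b=k+j$ be the position of $g'_j$. By Proposition~\ref{rules}(2),
\begin{equation}\label{blocks}
\delta_t(E_1)=\delta_t(F_1),\qquad\delta_t(E'_b)=\delta_t(F'_j)>0.
\end{equation}

Every relator in one list is a product of conjugates of relators in the other
list and of their inverses. By \eqref{fox} there are therefore square matrices
$U,V$ over $\Z\Gamma$ with
\[
E'=UE,\qquad E=VE'.
\]
Since $D(U)D(E_b)=D(E'_b)>0$, right multiplication by $E_b$ and by $E'_b$ is
injective. The equations $(VU-I)E_b=0$ and $(UV-I)E'_b=0$ then show that
$V=U^{-1}$. By Lemmas~\ref{monomial} and~\ref{constant} there is $p\in\Z$ with
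$\delta_t(U)=t^p$ for all $t>0$, so $\delta_t(E'_b)=t^p\,\delta_t(E_b)$.
Together with \eqref{blocks} and Lemma~\ref{columns} for $a=1$, this gives
\begin{equation}\label{key}
t^p\,\delta_t(F_1)\,\delta_t(g'_j-1)=\delta_t(F'_j)\,\delta_t(g_1-1).
\end{equation}

As $\phi(g_1)=1$, the element $g_1$ has infinite order and
$\delta_t(g_1-1)=\max\{t,1\}$. So the right side of \eqref{key} is positive,
and hence so is each factor on the left. In particular $\delta_t(F_1)>0$,
which is the first assertion. Moreover $g'_j$ has infinite order, since
otherwise the sum of its distinct powers would lie in the kernel of
$r^{(2)}_{g'_j-1}$. With $m=\phi(g'_j)$, Proposition~\ref{rules}(3) gives
\[
\delta_t(g'_j-1)=\max\{t^m,1\}=t^{\min\{m,0\}}\cdot\max\{t,1\}^{|m|}.
\]
Substituting this in \eqref{key} proves \eqref{formula}.
\end{proof}

\begin{remark}
We did not use the result of Li and Zhang that $\Delta^{(2)}_K$ is independent
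of $P$. It follows by taking for $P'$ a second Wirtinger presentation of the
same oriented knot.
\end{remark}

\end{document}
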